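\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title{A classification of multiplicative functions with few local extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a positive multiplicative function and let $\omega>0$. We determine exactly when the set of $n$ with $f(n)>\omega\max\{f(n-1),f(n+1)\}$ has positive lower natural density. This set has positive lower density below a critical value of $\omega$ and is finite above it. We find all $f$ for which the critical value is finite, and we decide what happens at that value. The same is done with $n\pm1$ replaced by any finite set of shifts. This sharpens a theorem of Mangerel, which gave necessary conditions for logarithmic density zero, and it yields the complete list of multiplicative functions with finitely many local maxima or minima.

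When $\log f$ does not have finite concentration, the lower natural density is at least an absolute constant and the lower logarithmic density is at least $1/4$, whatever the value of $\omega$. The main step is to show that two shifted values of such an additive function are asymptotically independent under logarithmic averaging.
\end{abstract}
\maketitle

\section{Introduction}
Let $f:\mb N\to(0,\infty)$ be multiplicative, and fix a set $\mc H$ of $r\geq1$ non-zero integers. For $\omega>0$ we study the sets
$$
\mc L_f(\omega;\mc H):=\{n: f(n)>\omega f(n+j)\text{ for all }j\in\mc H\},\qquad \mc S_f(\omega;\mc H):=\mc L_{1/f}(\omega;\mc H).
$$
Throughout, we consider only those $n\in\mb N$ for which every $n+j$ is positive. We omit $\mc H$ when it is $\{-1,1\}$, and we also omit $\omega$ when it is $1$. Thus $\mc L_f$ and $\mc S_f$ consist of the strict local maxima and minima of $f$. We put $f_\lambda(n):=f(n)/n^\lambda$, and denote lower natural and lower logarithmic density by
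$$
\underline d(\mc A):=\liminf_{x\to\infty}\frac{|\mc A\cap[1,x]|}{x},\qquad \underline\delta(\mc A):=\liminf_{x\to\infty}\frac1{\log x}\sum_{n\in\mc A\cap[1,x]}\frac1n .
$$
Recall that $\underline d\leq\underline\delta$.

In 2001, S\'ark\"ozy \cite[Conjectures 53 and 54]{Sar} made two predictions about integer-valued $f$. The first is that $\mc L_f$ and $\mc S_f$ are infinite unless, for some integer $k\geq0$, we have $f(p)=p^k$ for all primes but at most one. The second is that $\mc L_f(\omega)$ and $\mc S_f(\omega)$ are infinite for every $\omega$ unless such an identity holds for all but finitely many primes. Mangerel \cite{Man} recently proved the first, with positive upper logarithmic density, and refuted the second for every $\omega>1$. His main result restricts the possible counterexamples.

\begin{thm}[Mangerel {\cite[Thm.~1.8]{Man}}]\label{thm:Man}
If $\mc L_f(\omega)$ or $\mc S_f(\omega)$ has logarithmic density $0$, then there are $\lambda\in\mb R$ and $P$, equal to $1$ or a prime, such that $\log f_\lambda$ is bounded on the integers coprime to $P$.
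\end{thm}

This condition is not sufficient, as $f(n)=\sum_{d\mid n}d^2$ with $\omega=1$ shows. Also, when the condition fails, the theorem still allows the proportion of extrema up to $x$ to tend to $0$ along a sequence of $x$. Our main theorem gives a necessary and sufficient condition, in natural density, for every $\omega$ and $\mc H$. It is enough to treat maxima.

\begin{defn}[Critical ratio]
We set
$$
\omega_f=\omega_f(\mc H):=\limsup_{n\to\infty}\frac{f(n)}{\max_{j\in\mc H}f(n+j)} .
$$
Clearly $\mc L_f(\omega;\mc H)$ is finite for $\omega>\omega_f$.
\end{defn}

\begin{thm}[The classification]\label{thm:main}
Let $f:\mb N\to(0,\infty)$ be multiplicative.
\begin{enumerate}[(a)]
\item For every $\omega<\omega_f$, the set $\mc L_f(\omega;\mc H)$ has positive lower natural density.
\item We have $\omega_f<\infty$ if and only if there are $\lambda\in\mb R$ and a product $P$ of at most $r-1$ primes such that
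\begin{equation}\label{eq:class}
\sup_n f_\lambda(n)<\infty\qquad\text{and}\qquad \inf_{(n,P)=1}f_\lambda(n)>0.
\end{equation}
In that case $\omega_f=\sup_n\min_{j\in\mc H}f_\lambda(n)/f_\lambda(n+j)$.
\item If \eqref{eq:class} holds, then $\mc L_f(\omega;\mc H)$ has a natural density for every $\omega$. At $\omega=\omega_f$ this density is positive if and only if $\sum_{p:\,f(p)\neq p^\lambda}1/p<\infty$ and some $n$ satisfies $f_\lambda(n)\geq\omega_f f_\lambda(n+j)$ for all $j\in\mc H$, with strict inequality whenever $\lambda j\geq0$.
\end{enumerate}
\end{thm}

\begin{rem}
The case $\mc H=\{-1,1\}$ contains Theorem \ref{thm:Man}, whose single exceptional prime is explained by $r-1=1$. Apart from the one value $\omega=\omega_f$, the pattern occurs either finitely often or with positive lower density. Section \ref{sec:ex} shows that this exception is needed.
\end{rem}

As in \cite{Man}, we say that a real additive function $g$ has \emph{finite concentration} if, for some $\lambda\in\mb R$,
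\begin{equation}\label{eq:fc}
\sum_p\frac{\min\{1,g_\lambda(p)^2\}}p<\infty,\qquad\text{where } g_\lambda(n):=g(n)-\lambda\log n .
\end{equation}
When $\log f$ lacks this property we obtain bounds that depend on neither $f$ nor $\omega$. They extend to all six orderings of three consecutive values.

\begin{thm}[Universal density bounds]\label{thm:univ}
There are constants $c(\mc H)>0$ and $c_0>0$ with the following property. Suppose that $\log f$ does not have finite concentration, and let $\omega>0$.
\begin{enumerate}[(a)]
\item We have $\underline d(\mc L_f(\omega;\mc H))\geq c(\mc H)$ and $\underline\delta(\mc L_f(\omega;\mc H))\geq 1/(2r)$. In particular, $\mc L_f(\omega)$ and $\mc S_f(\omega)$ have lower logarithmic density at least $1/4$.
\item If $\{a,b,c\}=\{-1,0,1\}$, then the set of $n$ with $\omega^2f(n+a)<\omega f(n+b)<f(n+c)$ has lower natural density at least $c_0$ and lower logarithmic density at least $1/768$.
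\end{enumerate}
\end{thm}

\begin{rem}
For $\mc H=\{\pm1,\dots,\pm k\}$ and $\omega\geq1$ the density cannot exceed $1/(k+1)$, so the bound $1/(4k)$ has the right order. One expects the natural density in (a) to exist and to equal $1/(r+1)$. We do not prove this, and our constants $c(\mc H)$ and $c_0$ are not explicit.
\end{rem}

For ordinary local maxima the exceptions can be listed, including their values at prime powers, which \cite{Man} leaves undetermined. Let $v_p$ denote the $p$-adic valuation.

\begin{thm}[Functions with few local maxima]\label{thm:one}
Let $f:\mb N\to(0,\infty)$ be multiplicative. Then $\underline d(\mc L_f)>0$, except in the following cases, in which $\mc L_f$ is empty:
\begin{enumerate}[(i)]
\item $f(n)=n^\lambda$ for some $\lambda\in\mb R$;
\item there is a prime $p$ such that $f(n)=f(p^{v_p(n)})\leq1$ for all $n$, and, if $p=2$, either $f(2)=1$ or $f(2^k)=1$ for all $k\geq2$.
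\end{enumerate}
\end{thm}

\begin{cor}[The integer-valued case]\label{cor:int}
Let $f:\mb N\to\mb N$ be multiplicative, and not of the form $n\mapsto n^k$ with an integer $k\geq0$. Then $\underline d(\mc L_f)>0$. Also $\underline d(\mc S_f)>0$, unless $1/f$ is as in Theorem \ref{thm:one}(ii).
\end{cor}

\subsection{Background and proof strategy}
\subsubsection{Initial setup}
Put $g:=\log f$ and $\Delta:=\log\omega$. Then $n\in\mc L_f(\omega;\mc H)$ means that $g(n)-g(n+j)>\Delta$ for all $j\in\mc H$. Following \cite{Man}, we argue separately according to whether $g$ has finite concentration, a notion due to Erd\H os \cite{Erd}.

\subsubsection{Historical overview}
One instance of Theorem \ref{thm:univ} has been much studied. If $g(n)=\sum_{p\mid n}3^p$, then the values $g(n+j)$ are almost always ordered like the largest prime factors $P^+(n+j)$, a subject begun by Erd\H os and Pomerance \cite{EP}. For $P^+$, Wang \cite{Wang} obtained extrema in any window with positive lower density. Tao and Ter\"av\"ainen \cite{TT2} obtained the monotone triples (see also Yang \cite{Yang}), and the expected densities were conjectured by De Koninck and Doyon \cite{DD}. The independence of the sizes of $P^+(n)$ and $P^+(n+1)$ was proved in logarithmic density by Ter\"av\"ainen \cite{Ter}, and in natural density in the preprint \cite{OAI}, which we do not use.

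\subsubsection{Proving Theorem \ref{thm:univ}}
The argument in \cite{Man} assumes that there are almost no maxima, finds long monotone stretches, and reaches a contradiction by comparing variances. We instead determine the joint law of $g(n)$ and $g(n+j)$. The obstacle is that no normalisation need make the values of $g$ tight.

We rescale $g$ so that a truncated variance has a prescribed value $M$. This device comes from an unpublished AI-assisted solution of a problem of Erd\H os, which is described and used in \cite{Man}. There $M$ is small, whereas we take it large. We then sort the primes at which the rescaled function is large into boundedly many classes. This approximates each event $g(n)>t$ by a combination of multiplicative functions that are close to $1$, and we show that such functions decorrelate. Pairwise independence and a union bound, of the kind used in \cite{Wang}, then give $1/(2r)$. The estimates hold on logarithmic windows of bounded length, and this gives positive lower natural density, as in \cite{Ter,TT2}.

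\subsubsection{Deducing Theorems \ref{thm:main} and \ref{thm:one}}
When $g$ has finite concentration, the vector of differences $g(n)-g(n+j)$ has a limit law. The proof is the classical Erd\H os--Wintner argument; see \cite{Hil} for a single difference. We identify the support of this law and read the classification from it.

\section{Examples at the critical ratio}\label{sec:ex}
\begin{prop}
The set $\mc L_f(\omega_f)$ can be empty, can have positive lower density, and can be infinite with density $0$.
\end{prop}
\begin{proof}
For the first possibility take $f(n)=n$. For the others, let $\theta\in\{0,1\}$ and $f(n)=ne^{h(n)}$, where $h$ is additive, $h(5^k)=-1+\theta25^{-k}$, $h(7^k)=-2$, and $h$ vanishes at all other prime powers. We have $h\leq0$, and one of $n\pm1$ is coprime to $7$, so $\omega_f\leq e$.

If $\theta=0$, every $n$ with $5\mid n-1$ and $7\mid n+1$ lies in $\mc L_f(e)$. So $\omega_f=e$ and the lower density is positive.

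Let $\theta=1$. For $k\geq3$ choose $n\leq35\cdot5^k\leq25^k$ with $5^k\,\|\,n-1$ and $7\mid n+1$. Since $\log(n/(n-1))>25^{-k}$, we have $n\in\mc L_f(e)$. So $\omega_f=e$ and $\mc L_f(e)$ is infinite. Conversely, if $n\in\mc L_f(e)$, then a neighbour of $n$ that is coprime to $7$ must be divisible by some $5^k$ with $25^{-k}<1/(n-1)$. Such $n$ have density $0$.
\end{proof}

\section{Functions without finite concentration: the proof of Theorem \ref{thm:univ}}\label{sec:inf}
For a real additive function $g$ put
$$
V(g;X):=\inf_{\lambda\in\mb R}\sum_{p\leq X}\frac{\min\{1,g_\lambda(p)^2\}}p .
$$
This is non-decreasing in $X$, and
\begin{equation}\label{eq:scale}
s^{-2}V(g;X)\leq V(g/s;X)\leq V(g;X)\qquad(s\geq1).
\end{equation}
If $g$ does not have finite concentration then $V(g;X)\to\infty$ (cf.\ \cite[Lem.~3.3]{Man}). Indeed, if $V(g;X)\leq B$ for all $X$, then the sets of $\lambda$ for which the above sum is at most $B+1$ are non-empty, nested, and compact for large $X$. They therefore have a common point, which satisfies \eqref{eq:fc}.

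Given $X$ and $K$, let $\mb P$ and $\mb E$ refer to a random integer $n\in(X/K,X]$, chosen with probability proportional to $1/n$. We shall prove the following finitary statement.

\begin{prop}[Patterns in a bounded logarithmic window]\label{prop:window}
For every $\e>0$ there is an integer $K=K(\e,\mc H)\geq10$ such that, whenever $g$ is real and additive with
\begin{equation}\label{eq:hyp}
\max_{m\leq e^K}|g(m)|\leq1/K\qquad\text{and}\qquad V(g;X)\geq K,
\end{equation}
we have, for every choice of $\{a,b,c\}=\{-1,0,1\}$,
\begin{align*}
\mb P\big(g(n)>g(n+j)+1\text{ for all }j\in\mc H\big)&\geq\tfrac1{2r}-\e,\\
\mb P\big(g(n+a)+1<g(n+b)<g(n+c)-1\big)&\geq\tfrac1{768}-\e .
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:univ} assuming Proposition \ref{prop:window}]
Let $g=\log f$ and $K=K(\e,\mc H)$. Choose $s\geq\max\{1,\Delta\}$ so large that $g/s$ satisfies the first condition in \eqref{eq:hyp}. By \eqref{eq:scale} it satisfies the second for all large $X$. Hence, as $X\to\infty$,
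$$
\sum_{\substack{X/K<n\leq X\\ n\in\mc L_f(\omega;\mc H)}}\frac1n\geq\Big(\frac1{2r}-\e\Big)\log K-o(1).
$$
The left side is at most $KX^{-1}|\mc L_f(\omega;\mc H)\cap[1,X]|$, so the choice $\e=1/(4r)$ gives $c(\mc H)=(\log K)/(4rK)$. Summing over the windows with endpoints $X/K^i$, and then letting $\e\to0$, gives the logarithmic bound. Part (b) follows in the same way, with $K=K(\e,\{-1,1\})$.
\end{proof}

In the rest of this section and in the next, $K\to\infty$, and $g=g_K$ and $X=X_K$ satisfy \eqref{eq:hyp}. The symbol $o(1)$ refers to this limit, and we pass to subsequences freely. Note that $K\leq\log\log X+O(1)$. Partial summation shows that, for $F\geq0$ and large $K$,
\begin{equation}\label{eq:ps}
\sum_{n\leq Y}F(n)\leq BY\text{ for all }Y\in[X/K,X]\quad\Longrightarrow\quad\mb EF(n)\leq2B .
\end{equation}
In particular $\mb P(d\mid n)\leq2/d$ for every $d$. Moreover, if $F$ is bounded uniformly in $K$, and $j$ and $d$ are fixed, then
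\begin{equation}\label{eq:inv}
\mb EF(n+j),\quad\mb E\big[d1_{d\mid n}F(n/d)\big],\quad\mb EF(\lfloor n/d\rfloor)\quad\text{all equal}\quad\mb EF(n)+o(1).
\end{equation}

We need two inputs. The first is Ruzsa's concentration theorem. (Ruzsa includes a term $\lambda^2$ inside the infimum, which only strengthens it.)

\begin{thm}[Ruzsa \cite{Ruz}]\label{thm:Ruz}
Uniformly over real additive $g$, $t\in\mb R$ and $Y\geq2$,
$$
|\{n\leq Y:t\leq g(n)<t+1\}|\ll Y\,V(g;Y)^{-1/2}.
$$
\end{thm}

The second will be proved in Section \ref{sec:corr}. A multiplicative function $\phi$ is \emph{strongly multiplicative} if $\phi(p^k)=\phi(p)$ for all $k\geq1$.

\begin{prop}[Decorrelation of functions close to $1$]\label{prop:corr}
Let $\phi,\phi'$ be strongly multiplicative functions of modulus $1$, depending on $K$. Suppose that $\phi(p),\phi'(p)\to1$ for each fixed prime $p$, and that $\sum_p(1-\operatorname{Re}\phi(p))/p=O(1)$. Then for each fixed $j\neq0$,
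$$
\mb E\,\phi(n)\phi'(n+j)=\mb E\phi(n)\cdot\mb E\phi'(n)+o(1).
$$
\end{prop}

\begin{lem}[Two values are independent]\label{lem:two}
Fix $j\neq0$. Uniformly in $t,t'\in\mb R$, we have $\mb P(|g(n)-t|\leq1)=o(1)$ and
\begin{equation}\label{eq:indep}
\mb P\big(g(n)>t,\ g(n+j)>t'\big)=\mb P(g(n)>t)\,\mb P(g(n)>t')+o(1).
\end{equation}
\end{lem}
\begin{proof}
Mertens' theorem gives $V(g;Y)\geq V(g;X)-o(1)$ for $Y\in[X/K,X]$. So Theorem \ref{thm:Ruz} and \eqref{eq:ps} show that any additive $g$ with $V(g;X)\geq1$ satisfies
\begin{equation}\label{eq:anti}
\sup_t\mb P(|g(n)-t|\leq2)\ll V(g;X)^{-1/2}.
\end{equation}
This proves the first claim. For the second, fix a large integer $M$ and let $t,t'$ depend arbitrarily on $K$. It suffices to prove \eqref{eq:indep} with error $O(M^{-1/2})+o(1)$, where the implied constant is absolute.

\emph{Step 1: normalisation.} By \eqref{eq:scale}, the function $s\mapsto V(g/s;X)$ is continuous, and it tends to $0$ as $s\to\infty$. Dividing $g,t,t'$ by a suitable $s\geq1$, we may therefore assume that $V(g;X)=M$, while keeping the first condition in \eqref{eq:hyp}. Choose $\lambda$ such that $h:=g_\lambda$ satisfies
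\begin{equation}\label{eq:M}
\sum_{p\leq X}\frac{\min\{1,h(p)^2\}}p\leq M+1 .
\end{equation}
For large $K$ we have $|\lambda|\leq K^{-1/2}$. Otherwise $|h(p)|\geq1$ for all $e^{2\sqrt K}<p\leq e^K$, which contradicts \eqref{eq:M}. Consequently $h(m)=o(1)$ for each fixed $m$, and $\lambda\log n=\lambda\log X+o(1)$ on $(X/K,X]$.

\emph{Step 2: separating the large values.} Let $\mc P$ be the set of $p\leq X$ with $|h(p)|>1$, and let $\mc P'$ be the set of the other primes $p\leq X$. Put
$$
h_1(n):=\sum_{\substack{p\mid n\\p\in\mc P}}h(p),\qquad z(n):=\sum_{p\in\mc P'}h(p)\Big(1_{p\mid n}-\frac1p\Big),\qquad A:=\lambda\log X+\sum_{p\in\mc P'}\frac{h(p)}p .
$$
The probability that some $p^k>y$ with $k\geq2$ divides $n$ is $O(y^{-1/2})$, and $h$ tends to $0$ at each fixed prime power. Hence
\begin{equation}\label{eq:dec}
g(n)-A-z(n)-h_1(n)\to0\quad\text{in probability}.
\end{equation}
By the Tur\'an--Kubilius inequality, \eqref{eq:M} and \eqref{eq:ps}, we have $\mb Ez(n)^2\ll M$. Here we use $\sum_{X/K<p\leq X}1/p=o(1)$ to compare the centring constants at different $Y$. In particular, $\mb P(|z(n)|>M)\ll1/M$.

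\emph{Step 3: sorting $\mc P$ into classes.} Let $\eta:=e^{-2M}$. We have $\sum_{p\in\mc P}1/p\leq M+1$, and each fixed prime eventually lies outside $\mc P$. List $\mc P$ in non-decreasing order of $h(p)$, and cut the list into consecutive blocks $\mc P_1,\dots,\mc P_J$, each with reciprocal sum at most $\eta$. This can be done with $J$ bounded in terms of $M$, and we may suppose that $J$ is constant.

Let $b_i^-$ and $b_i^+$ be the least and greatest values of $h$ on $\mc P_i$. The intervals $[b_i^-,b_i^+)$ are disjoint. Let $N_i(n)$ count the primes of $\mc P_i$ that divide $n$, and put $h_1^\pm:=\sum_ib_i^\pm N_i$, so that $h_1^-\leq h_1\leq h_1^+$. We claim that for every $\tau\in\mb R$,
\begin{equation}\label{eq:cross}
\mb P\big(h_1^-(n)\leq\tau<h_1^+(n)\big)\leq2\eta e^{M+1}.
\end{equation}
Write $b^\pm(p):=b_i^\pm$ for $p\in\mc P_i$. Suppose that the event in \eqref{eq:cross} occurs, and let $p_1,\dots,p_\ell$ be the prime factors of $n$ in $\mc P$, in any of their $\ell!$ orders. Replacing $b^-$ by $b^+$ one prime at a time, we find an index $\nu$ with
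$$
b^-(p_\nu)\leq\tau-\sum_{i<\nu}b^+(p_i)-\sum_{i>\nu}b^-(p_i)<b^+(p_\nu).
$$
Given $\nu$ and the other primes, this confines $p_\nu$ to a single block. Since $\mb P(d\mid n)\leq2/d$, the probability in \eqref{eq:cross} is at most $\sum_{\ell\geq1}2\ell\eta(M+1)^{\ell-1}/\ell!$, which proves the claim.

Now let $\psi(x):=\max\{0,1-|x|\}$, and define
$$
F_t(n):=\sum_{k=-M}^M\psi(z(n)-k)\,1_{A+k+h_1^-(n)>t}\ \in[0,1].
$$
Suppose that $|z(n)|\leq M$, that $|g(n)-t|>2$, that the quantity in \eqref{eq:dec} has modulus at most $1$, and that the event in \eqref{eq:cross} fails for all $2M+1$ values $\tau=t-A-k$. Then the weights $\psi(z(n)-k)$ sum to $1$. For each $k$ of non-zero weight, $A+k+h_1(n)$ is within $2$ of $g(n)$, so the corresponding indicator equals $1_{g(n)>t}$. Thus $F_t(n)=1_{g(n)>t}$. By \eqref{eq:anti}, \eqref{eq:dec} and \eqref{eq:cross},
\begin{equation}\label{eq:approx}
\mb E\,|F_t(n)-1_{g(n)>t}|\ll M^{-1/2}+o(1).
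\end{equation}

\emph{Step 4: independence.} The random vectors $Z(n):=(z(n),N_1(n),\dots,N_J(n))$ in $\mb R\times\mb Z^J$ are tight, since $\mb Ez(n)^2\ll M$ and $\sum_i\mb EN_i(n)\leq2(M+1)$. So we may suppose that $(Z(n),Z(n+j))$ converges in law. Write $e(x):=e^{2\pi ix}$. For fixed real $u,\theta_1,\dots,\theta_J$, the function $e(uz+\sum_i\theta_iN_i)$ is a constant of modulus $1$ times a strongly multiplicative function $\phi$. By Step 1, $\phi(p)\to1$ for each fixed $p$. By \eqref{eq:M},
$$
\sum_p\frac{1-\operatorname{Re}\phi(p)}p\ll(1+u^2)M .
$$
Proposition \ref{prop:corr} now shows that the characteristic function of the limit law factors. This law is therefore the product of two copies of the limit law of $Z(n)$.

The function $F_t$ has the form $\Phi(Z)$, where $\Phi$ takes values in $[0,1]$ and is $1$-Lipschitz in the real variable. Although $\Phi$ depends on $K$, weak convergence is uniform over bounded, uniformly Lipschitz test functions. Hence $\mb EF_t(n)F_{t'}(n+j)=\mb EF_t(n)\,\mb EF_{t'}(n)+o(1)$. Together with \eqref{eq:approx} and \eqref{eq:inv}, this completes the proof.
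\end{proof}

We next replace $g$ by its quantiles. Probabilities and expectations for limiting objects are written $\bP$ and $\bE$.

\begin{lem}[The limiting process]\label{lem:process}
After passing to a subsequence, there are a stationary process $(U_i)_{i\in\mb Z}$ and an event $E$ of probability $1/2$ such that:
\begin{enumerate}[(i)]
\item the $U_i$ are uniform on $[0,1]$ and pairwise independent;
\item conditionally on $E$, the process $(U_{2i})_i$ has the unconditional law of $(U_i)_i$;
\item for every finite $\Pi\subset\mb Z^2$,
$$
\liminf_K\mb P\big(g(n+a)>g(n+b)+1\ \ \forall(a,b)\in\Pi\big)\geq\bP\big(U_a>U_b\ \ \forall(a,b)\in\Pi\big).
$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $G(t):=\mb P(g(n)\leq t)$ and $U(m):=G(g(m))$. By compactness we may suppose that $(1_{2\mid n},(U(n+i))_i)$ converges in law, say to $(1_E,(U_i)_i)$. Stationarity follows from \eqref{eq:inv}. By Lemma \ref{lem:two},
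\begin{equation}\label{eq:G}
\sup_t\big(G(t+1)-G(t)\big)=o(1).
\end{equation}
For $0<u<1$, the event $U(n)\geq u$ is the event $g(n)\geq t_u$, where $t_u:=\min\{t:G(t)\geq u\}$. By \eqref{eq:G} it has probability $1-u+o(1)$, and $\mb P(g(n)=t_u)=o(1)$. So (i) follows from \eqref{eq:indep}.

By \eqref{eq:hyp}, we have $|g(2m)-g(m)|\leq1$ unless $2^{v_2(m)+1}>e^K$. Hence $U(2(n+i))-U(n+i)\to0$ in probability for each $i$, and (ii) follows from \eqref{eq:inv} with $d=2$.

Finally, for fixed $\eta>0$ and large $K$, \eqref{eq:G} shows that $U(m)>U(m')+\eta$ implies $g(m)>g(m')+1$. Apply the portmanteau theorem and let $\eta\to0$ to obtain (iii).
\end{proof}

For a real random variable $R$, put $\|R\|:=(\bE\operatorname{dist}(R,\mb Z)^2)^{1/2}$. This satisfies the triangle inequality, and equals $1/\sqrt{12}$ if $R$ is uniform modulo $1$.

\begin{lem}\label{lem:three}
If $A,B,C$ are pairwise independent and uniform on $[0,1]$, then
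$$
\|A+C-B\|^2\leq2\,\bP(A<B<C).
$$
\end{lem}
\begin{proof}
Let $I:=1_{A>B}$ and $I':=1_{C>B}$. Pairwise independence gives $\bE(A+C-B)^2=\bE I=1/2$, $\bE[IA]=\bE[I'C]=1/3$ and $\bE[IB]=1/6$. Therefore
$$
\bE(A+C-B-I)^2=\tfrac23-2\bE[IC]=2\bE[(I'-I)C]\leq2\,\bP(A<B<C).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
If the proposition is false, there is a counterexample $(g_K,X_K)$ for each $K$, and along a subsequence the same inequality fails. By Lemma \ref{lem:process}(iii), we reach a contradiction once we bound the corresponding probabilities for $(U_i)$. First,
\begin{align*}
\bP(U_0>U_j\ \forall j\in\mc H)&\geq\bP\big(U_0>1-\tfrac1r\big)-\sum_{j\in\mc H}\bP\big(U_j\geq U_0>1-\tfrac1r\big)\\
&=\frac1r-\frac r{2r^2}=\frac1{2r}.
\end{align*}

Next let $\beta:=\bP(U_a<U_b<U_c)$. Suppose that $b=0$. By Lemma \ref{lem:three} and stationarity, $R_i:=U_{i-1}+U_{i+1}-U_i$ satisfies $\|R_i\|\leq\sqrt{2\beta}$. Since $R_0+R_1=U_{-1}+U_2$ is uniform modulo $1$, we get $\beta\geq1/96$.

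If $b\neq0$, we may assume that $b=1$, because the reflection $i\mapsto-i$ preserves (i), (ii) and stationarity. Now $R_i:=U_i+U_{i+1}-U_{i+2}$ satisfies $\|R_i\|\leq\sqrt{2\beta}$, and
$$
(U_0+U_2-U_4)+R_0-R_1-R_2=2U_0-2U_2 .
$$
Take norms conditionally on $E$. By (ii), the right side is uniform modulo $1$ and the first bracket has norm at most $\sqrt{2\beta}$. Each $R_i$ has conditional norm at most $2\sqrt\beta$, as $\bP(E)=1/2$. Thus $1/\sqrt{12}\leq8\sqrt\beta$, that is, $\beta\geq1/768$.
\end{proof}

\begin{rem}
If $x,y$ are independent and uniform on $[0,1]$, then the fractional parts $U_i$ of $x+iy$ satisfy (i) and (ii), and $\bP(U_0>\max\{U_{-1},U_1\})=1/4$. So these properties alone cannot give more than $1/4$.
\end{rem}

\section{The correlations of multiplicative functions close to $1$}\label{sec:corr}
We now prove Proposition \ref{prop:corr}. The method is that of Tao \cite{Tao}, and the result is a complex-valued relative of the main theorem of Ter\"av\"ainen \cite{Ter}. For multiplicative $F,F'$ bounded by $1$, write
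$$
\mb D(F,F';Y)^2:=\sum_{p\leq Y}\frac{1-\operatorname{Re}F(p)\overline{F'(p)}}p .
$$
The distance $\mb D$ satisfies the triangle inequality. We use two standard consequences of the Vinogradov--Korobov bounds. For a fixed non-principal character $\chi$ we have $\min_{|t|\leq Y}\mb D(\chi,n^{it};Y)\to\infty$ as $Y\to\infty$. Also, if $|t|\leq Y$ and $\mb D(1,n^{it};Y)=O(1)$, then $t=O(1/\log Y)$.

We also use two forms of the Matom\"aki--Radziwi\l\l{} theorem \cite{MR}. Part (a) below follows from \cite[Thm.~A.1]{MRT}. Part (b) originates in \cite{MR2}; in this form it is the case $A=B=C=1$ of \cite[Cor.~1.8]{ManDB}.

\begin{thm}\label{thm:MR}
Let $F$ be multiplicative with $|F|\leq1$, and let $10\leq H\leq Y/10$. Let $D$ be the minimum of $\mb D(F,n^{it};Y)^2$ over $|t|\leq Y$, attained at $t_0$.
\begin{enumerate}[(a)]
\item We have
$$
\frac1Y\int_Y^{2Y}\Big|\frac1H\sum_{x<m\leq x+H}F(m)\Big|^2dx\ll(1+D)e^{-D}+\frac{(\log\log H)^2}{\log H}+(\log Y)^{-1/50}.
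$$
\item If $|F|=1$ identically then, for an absolute constant $\kappa>0$,
\begin{multline*}
\frac2Y\int_{Y/2}^Y\Big|\frac1H\sum_{x-H<m\leq x}F(m)-\frac1H\int_{x-H}^xu^{it_0}du\cdot\frac2Y\sum_{Y/2<m\leq Y}F(m)m^{-it_0}\Big|^2dx\\
\ll\frac{\log\log H}{\log H}+(\log Y)^{-\kappa}.
\end{multline*}
\end{enumerate}
\end{thm}

\begin{lem}[Short averages]\label{lem:short}
Let $\phi$ be as in Proposition \ref{prop:corr}. There are bounded numbers $\mu_K$ such that, for every fixed periodic function $\rho$,
$$
\lim_{H\to\infty}\limsup_{K\to\infty}\mb E\,\Big|\frac1H\sum_{n<m\leq n+H}(\phi(m)-\mu_K)\rho(m)\Big|^2=0 .
$$
\end{lem}
\begin{proof}
Put $\mu(Y):=\frac2Y\sum_{Y/2<m\leq Y}\phi(m)$ and $\mu_K:=\mu(X)$. Since $\mb E$ is bounded by a constant times the largest dyadic average in the window, it suffices to work on dyadic intervals, with $X/K\leq Y\leq2X$.

First let $\rho=1$. We have $\mb D(\phi,1;Y)=O(1)$, so the minimiser $t_0$ for $\phi$ satisfies $\mb D(1,n^{it_0};Y)=O(1)$. Hence $t_0=O(1/\log Y)$, and the main term in Theorem \ref{thm:MR}(b) is $\mu(Y)+O(1/\log Y)$. Apply that theorem at $Y$ and at $Y'\in[Y,3Y/2]$, both with $H=\sqrt Y$, and compare the results on $[3Y/4,Y]$. This gives $\mu(Y')-\mu(Y)\ll(\log X)^{-\kappa'}$ for some $\kappa'>0$. After $O(\log K)$ such steps we find that $\mu(Y)=\mu_K+o(1)$ throughout our range. Theorem \ref{thm:MR}(b) with fixed $H$ now gives the claim.

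Next let $\rho=\chi$ be a non-principal character. The sums of $\mu_K\chi(m)$ are bounded. Since $\mb D(\phi\chi,\chi;Y)=O(1)$, we have $\min_{|t|\leq Y}\mb D(\phi\chi,n^{it};Y)\to\infty$, and Theorem \ref{thm:MR}(a) applies.

In general, if $\rho$ has period $q$, split according to $(m,q)$, expand in characters, and apply M\"obius inversion to the principal ones. This writes $\rho$ as a linear combination of functions $1_{d\mid m}\chi(m/d)$, where $\chi$ is non-principal or identically $1$. Strong multiplicativity gives $\phi(dl)=\phi(l)+o(1)$ uniformly in $l$. So the average attached to such a function equals
$$
\frac1H\sum_{\lfloor n/d\rfloor<l\leq\lfloor n/d\rfloor+\lfloor H/d\rfloor}(\phi(l)-\mu_K)\chi(l)+O(1/H)+o(1).
$$
By \eqref{eq:inv}, this is covered by the two cases already treated.
\end{proof}

The next lemma is Tao's entropy decrement argument \cite{Tao}, in the conditional form of Tao and Ter\"av\"ainen \cite{TT1}. We include a proof for the setting we need. Let $\mc Q_m$ be the set of primes in $(2^m,2^{m+1}]$, and let $\hat{\mb Z}$ denote the profinite integers.

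\begin{lem}[Entropy decrement]\label{lem:ent}
Let $\bn$ be a Haar-distributed element of $\hat{\mb Z}$, and let $\xi_i,\xi_i'$ $(i\in\mb Z)$ be random variables of modulus at most $1$. Suppose that $(\bn+1,(\xi_{i+1},\xi'_{i+1})_i)$ has the same law as $(\bn,(\xi_i,\xi_i')_i)$. Then for each $j\neq0$,
$$
\liminf_{m\to\infty}\Big|\frac1{|\mc Q_m|}\sum_{p\in\mc Q_m}\bE\big[(p1_{p\mid\bn}-1)\xi_0\xi'_{pj}\big]\Big|=0 .
$$
\end{lem}
\begin{proof}
Since $\bE|p1_{p\mid\bn}-1|\leq2$, rounding the variables to a fine finite net in the unit disc changes each term by arbitrarily little. So we may assume that they take finitely many values. Let
$$
Z_m:=(\xi_i,\xi_i')_{1\leq i\leq(4|j|+1)2^m},\qquad W_m:=(\bn\bmod p)_{p\in\mc Q_m},\qquad W_{<m}:=(W_k)_{k<m}.
$$
Write $\mathbf H$ for entropy, and let $I_m$ be the mutual information of $Z_m$ and $W_m$. The shift permutes the values of $W_{<m+1}$, and $W_m$ is independent of $W_{<m}$. Splitting $Z_{m+1}$ into two halves, we therefore obtain
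$$
\mathbf H(Z_{m+1}\mid W_{<m+1})\leq2\,\mathbf H(Z_m\mid W_{<m+1})\leq2\big(\mathbf H(Z_m\mid W_{<m})-I_m\big).
$$
Dividing by $2^{m+1}$ and summing shows that $\sum_m2^{-m}I_m<\infty$. As $|\mc Q_m|\gg2^m/m$, it follows that $\liminf_mI_m/|\mc Q_m|=0$.

Now consider
$$
S:=\sum_{p\in\mc Q_m}2^{-m}\sum_{2|j|2^m<i\leq(2|j|+1)2^m}(p1_{p\mid\bn+i}-1)\xi_i\xi'_{i+pj},
$$
which is a function of $(Z_m,W_m)$. By shift invariance, $\bE S$ is the sum over $p$ in the statement. Let $S^*$ be obtained from $S$ by replacing $W_m$ with a copy independent of $Z_m$. Given $Z_m$, the terms of $S^*$ indexed by $p$ are independent and have mean $0$. They have modulus at most $3$, because $p\mid\bn+i$ for at most one $i$ in the range. The Donsker--Varadhan inequality and Hoeffding's lemma give, for $t>0$ and $|\zeta|=1$,
$$
t\,\bE\operatorname{Re}(\zeta S)\leq I_m+\log\bE e^{t\operatorname{Re}(\zeta S^*)}\leq I_m+\tfrac92t^2|\mc Q_m| .
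$$
Optimising in $t$ and $\zeta$ yields $|\bE S|/|\mc Q_m|\ll(I_m/|\mc Q_m|)^{1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
By compactness we may suppose that $\mu_K\to\mu$, and that $(n,(\phi(n+i),\phi'(n+i))_i)$ converges in law to some $(\bn,(\xi_i,\xi'_i)_i)$ with $\bn\in\hat{\mb Z}$. By \eqref{eq:inv}, the limit satisfies the hypotheses of Lemma \ref{lem:ent}. Lemma \ref{lem:short} with $\rho=1$ gives $\bE\xi_0=\mu$. We must show that $\bE[\xi_0\xi'_j]=\mu\,\bE\xi_0'$.

For fixed $p$ we have $\phi(pm)=\phi(m)+o(1)$ uniformly in $m$, and likewise for $\phi'$. So \eqref{eq:inv} gives $\bE[\xi_0\xi'_j]=\bE[p1_{p\mid\bn}\xi_0\xi'_{pj}]$ for every prime $p$. By Lemma \ref{lem:ent} and stationarity, along some sequence of $m$,
\begin{equation}\label{eq:limit}
\bE[\xi_0\xi'_j]-\mu\,\bE\xi'_0=\lim_m\bE\Big[\xi'_0\cdot\frac1{|\mc Q_m|}\sum_{p\in\mc Q_m}(\xi_{-pj}-\mu)\Big].
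\end{equation}
Let $\sigma$ be the spectral measure on $\mb R/\mb Z$ of the stationary sequence $(\xi_i-\mu)_i$. Its atoms are given by
$$
\sigma(\{\theta\})=\lim_{H\to\infty}\bE\Big|\frac1H\sum_{k=1}^H(\xi_k-\mu)e(-k\theta)\Big|^2 .
$$
For rational $\theta$ this vanishes, by Lemma \ref{lem:short} with $\rho(m)=e(-m\theta)$. By Cauchy--Schwarz, the squared modulus of the expectation on the right of \eqref{eq:limit} is at most
$$
\int_{\mb R/\mb Z}\Big|\frac1{|\mc Q_m|}\sum_{p\in\mc Q_m}e(pj\theta)\Big|^2d\sigma(\theta).
$$
By Vinogradov's theorem the integrand tends to $0$ for every irrational $\theta$. Dominated convergence completes the proof.
\end{proof}

\section{Functions with finite concentration: the proof of Theorem \ref{thm:main}}\label{sec:fin}
We return to a fixed function $g=\log f$. Until the proof of Theorem \ref{thm:main}, assume that \eqref{eq:fc} holds, and put $h:=g_\lambda$. Let $\mc H_0:=\mc H\cup\{0\}$ and $R:=\max\mc H_0-\min\mc H_0\geq r$. For $n\in\mb N$ and $x\in\mb Z_p\setminus(-\mc H_0)$, define
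$$
D(n):=\big(h(n)-h(n+j)\big)_{j\in\mc H},\qquad D_p(x):=\big(h(p^{v_p(x)})-h(p^{v_p(x+j)})\big)_{j\in\mc H}.
$$
Each $D_p$ is locally constant, $D(n)=\sum_pD_p(n)$, and
\begin{equation}\label{eq:drift}
g(n)-g(n+j)=D(n)_j-\lambda\log(1+j/n).
\end{equation}
Let $x_p\in\mb Z_p$ be independent and Haar-distributed. Put $Y^y:=\sum_{p\leq y}D_p(x_p)$ and $D^y(n):=\sum_{p\leq y}D_p(n)$. We shall distinguish whether or not
\begin{equation}\label{eq:sparse}
\sum_{p:\,h(p)\neq0}\frac1p<\infty .
\end{equation}

\begin{lem}[The limit law]\label{lem:law}
As $y\to\infty$, $Y^y$ converges almost surely to a random vector $Y$. For $n$ uniform in $[1,x]$, the vector $D(n)$ converges in law to $Y$ as $x\to\infty$.
\end{lem}
\begin{proof}
For $p>R$, each coordinate of $D_p(x_p)$ is symmetric, and lies in $\{0,\pm h(p)\}$ outside an event of probability $O(p^{-2})$. It is non-zero with probability at most $2/p$. So the first claim follows from \eqref{eq:fc} and the three-series theorem.

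By the Chinese remainder theorem, $D^y(n)$ converges in law to $Y^y$. Discard those $n$ for which some $n+j$, $j\in\mc H_0$, is divisible by $p^2$ for a prime $p>y$, or by a prime $p>y$ with $|h(p)|>1$. Their upper density tends to $0$ as $y\to\infty$. For the other $n$,
$$
D(n)_j-D^y(n)_j=u(n)-u(n+j),\qquad u(n):=\sum_{p\mid n,\ p>y,\ |h(p)|\leq1}h(p).
$$
By the Tur\'an--Kubilius inequality, the mean square of $u(n)-u(n+j)$ over $n\leq x$ is $\ll\sum_{p>y}\min\{1,h(p)^2\}/p$ for large $x$. This tends to $0$ as $y\to\infty$, and the second claim follows.
\end{proof}

\begin{lem}[The support]\label{lem:supp}
Let $S$ be a finite set of primes containing all $p\leq r+1$, and let $a_p\in\mb Z_p\setminus(-\mc H_0)$ for $p\in S$. Then $v:=\sum_{p\in S}D_p(a_p)$ lies in the support of $Y$, and it is an atom if \eqref{eq:sparse} holds. The support of $Y$ is the closure of the set of vectors $D(n)$.
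\end{lem}
\begin{proof}
For $p>r+1$ some class modulo $p$ avoids $-\mc H_0$, so $D_p(x_p)=0$ with positive probability. Hence $\bP(Y^y=v)>0$ for all $y\geq\max S$. The tail $Y-Y^y$ is independent of $Y^y$. For large $y$ it lies in any given neighbourhood of $0$ with probability at least $1/2$. Under \eqref{eq:sparse} it even equals $0$ with probability at least $1/2$. This proves the first claim. Each $D(n)$ is a vector $v$ of this form, and Lemma \ref{lem:law} gives the reverse inclusion.
\end{proof}

Let $\Gamma_\Delta$ be the set of $v\in\mb R^{\mc H}$ with $v_j\geq\Delta$ for all $j$, the inequality being strict whenever $\lambda j\geq0$.

\begin{lem}[The density]\label{lem:dens}
For every $\Delta\in\mb R$, the set $\mc L_f(e^\Delta;\mc H)$ has natural density $\bP(Y\in\Gamma_\Delta)$. If \eqref{eq:sparse} fails, the coordinates of $Y$ have no atoms. If it holds, $Y$ is discrete and its atoms are exactly the vectors $D(n)$.
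\end{lem}
\begin{proof}
Suppose that \eqref{eq:sparse} fails. If $p$ is large and $h(p)\neq0$, then no coordinate of $D_p(x_p)$ has an atom of mass above $1-1/(2p)$. L\'evy's theorem \cite[Ch.~1]{Ell} states that an almost surely convergent sum of independent discrete variables has no atoms if the product of their largest masses is $0$. So the coordinates of $Y$ have no atoms. The formula for the density then follows from Lemma \ref{lem:law} and \eqref{eq:drift}.

Suppose that \eqref{eq:sparse} holds. Both $\bP(Y\neq Y^y)$ and the upper density of $\{n:D(n)\neq D^y(n)\}$ are at most
$$
(r+1)\Big(\sum_{p>y,\ h(p)\neq0}\frac1p+\sum_{p>y}\frac1{p^2}\Big),
$$
which tends to $0$. Hence $Y$ is discrete, and $\{n:D(n)=v\}$ has density $\bP(Y=v)$ for each $v$. Together with Lemma \ref{lem:supp}, this identifies the atoms. For fixed $v$, \eqref{eq:drift} shows that a large $n$ with $D(n)=v$ lies in $\mc L_f(e^\Delta;\mc H)$ if and only if $v\in\Gamma_\Delta$. Since finitely many atoms carry all but an arbitrarily small part of the mass, the formula follows.
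\end{proof}

\begin{lem}[Placing coprime integers]\label{lem:place}
There is $C_0=C_0(h,\mc H)$ such that, for any pairwise coprime positive integers $m_i$ $(i\in\mc H_0)$, the support of $Y$ contains a vector $v$ with $|v_j-h(m_0)+h(m_j)|\leq C_0$ for all $j\in\mc H$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:supp}, with $S$ consisting of the primes up to $R+1$ and the prime factors of the $m_i$. If $p^k\,\|\,m_i$ and $p^k>R+1$, take $a_p:=p^k-i$. Then $v_p(a_p+i)=k$, while $v_p(a_p+i')=v_p(i'-i)$ for the other $i'\in\mc H_0$. The latter valuation is $0$ if $p>R+1$. The remaining primes in $S$ are at most $R+1$, and for them we take $a_p:=R+1$. Then $v_j-h(m_0)+h(m_j)$ is a signed sum of $O(R)$ values of $h$ at integers up to $2R+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that \eqref{eq:class} holds. For each prime $p\mid P$, at most one $j\in\mc H$ has $p^{v_p(n+j)}>R$. Since $P$ has fewer than $r$ prime factors, some $j\in\mc H$ satisfies $p^{v_p(n+j)}\leq R$ for all $p\mid P$. For this $j$, the value $f_\lambda(n+j)$ is bounded below independently of $n$. Hence $\omega_f<\infty$.

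If $g$ does not have finite concentration, Theorem \ref{thm:univ} shows that $\omega_f=\infty$ and that (a) holds. By the previous paragraph \eqref{eq:class} fails, so there is nothing more to prove.

Assume now that \eqref{eq:fc} holds, and put $\Delta^*:=\sup_n\min_jD(n)_j$. By Lemma \ref{lem:supp}, $\Delta^*$ is the supremum of $\min_jv_j$ over the support of $Y$. If $\Delta<\Delta^*$ then $\bP(\min_jY_j>\Delta)>0$, so $\mc L_f(e^\Delta;\mc H)$ has positive density by Lemma \ref{lem:dens}. On the other hand, $\log\omega_f\leq\Delta^*$ by \eqref{eq:drift}. Thus $\log\omega_f=\Delta^*$, and (a) follows.

Suppose that $\Delta^*<\infty$, and let $C:=\Delta^*+C_0$. By Lemma \ref{lem:place},
$$
h(m_0)-\max_{j\in\mc H}h(m_j)\leq C\qquad\text{for all pairwise coprime }(m_i)_{i\in\mc H_0}.
$$
Taking $m_j=1$ for $j\in\mc H$ shows that $h\leq C$. Taking $m_0=1$ shows that there are no $r$ pairwise coprime integers at which $h<-C$. In particular, at most $r-1$ primes satisfy $\inf_kh(p^k)=-\infty$. Let $P$ be their product.

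If $h$ were unbounded below on the integers coprime to $P$, it would remain so on the integers coprime to any given multiple of $P$, since $h$ is bounded on the powers of each further prime. We could then choose $r$ pairwise coprime integers with $h<-C$, one after another, which is impossible. This proves \eqref{eq:class}. At most one $\lambda$ can satisfy \eqref{eq:class}, so the formula in (b) is the identity $\log\omega_f=\Delta^*$.

For (c), apply Lemma \ref{lem:dens}. If \eqref{eq:sparse} fails, the density at $\Delta^*$ is $\bP(\min_jY_j>\Delta^*)=0$. If it holds, the density is positive exactly when some $D(n)$ lies in $\Gamma_{\Delta^*}$. This is the stated condition.
\end{proof}

\section{Proofs of Theorem \ref{thm:one} and Corollary \ref{cor:int}}
\begin{proof}[Proof of Theorem \ref{thm:one}]
In case (i), $f$ is monotone and $\mc L_f$ is empty. In case (ii), if $p\mid n$ then $f(n)\leq1=f(n\pm1)$. If $p\nmid n$ then $f(n)=1$, and $f$ also equals $1$ at a neighbour of $n$. For $p=2$ this uses the fact that one neighbour is $2$ modulo $4$ and the other is divisible by $4$. So $\mc L_f$ is again empty.

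Conversely, suppose that $\underline d(\mc L_f)=0$. By Theorem \ref{thm:univ}, $g$ has finite concentration, and we use the notation of Section \ref{sec:fin} with $\mc H=\{-1,1\}$. By Lemmas \ref{lem:supp} and \ref{lem:dens}, no sum $\sum_{p\in S}D_p(a_p)$ with $S\supseteq\{2,3\}$ has both coordinates positive. The values of $D_p$ include the following vectors, together with those obtained by swapping the two coordinates:
\begin{align*}
&\big(h(p^k),h(p^k)\big)&&(\text{any }p,\ k\geq1),\\
&\big(-h(p^k),0\big)&&(p\text{ odd},\ k\geq1),\\
&\big(-h(2),-h(2^k)\big)&&(p=2,\ k\geq2).
\end{align*}
Every prime offers a vector with non-negative coordinates. Indeed, we may use the first type if some $h(p^k)\geq0$, and one of the other types if not. Hence $h(p^k)>0$ is impossible, and $h\leq0$.

All vectors of the second and third types are therefore non-negative. A prime $p$ with $h(p^k)<0$ for some $k$ offers one in which a coordinate of our choice is positive. So there is at most one such prime. Moreover, we cannot have both $h(2)<0$ and $h(2^k)<0$ with $k\geq2$. If $\lambda=0$, this gives (ii).

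Finally, let $\lambda\neq0$, and let $j=\pm1$ be its sign. Suppose that $h(p^k)<0$ for some $p$ and $k$. Then $D=D_p$, and on some residue class modulo a power of $p$ the vector $D(n)$ is constant, with $D(n)_j>0$ and $D(n)_{-j}\geq0$. By \eqref{eq:drift}, all large $n$ in this class lie in $\mc L_f$, a contradiction. Thus $h=0$, which is (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
Apply Theorem \ref{thm:one} to $f$ and to $1/f$. An integer-valued function as in (ii) is identically $1$. If $n^\lambda$ is an integer for all $n$, then $\lambda\geq0$. Furthermore $\lambda$ must be an integer, since otherwise the forward differences of $n^\lambda$ of a fixed order $k>\lambda$ would be non-zero integers tending to $0$.
\end{proof}

\end{document}
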